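\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newcommand{\T}{{\cal T}}
\newcommand{\K}{{\cal K}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\Tab}{{\sf Tab}}
\newcommand{\Fit}{{\sf Fit}}
\newcommand{\supp}{{\sf supp}}
\newcommand{\ov}{\overline}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title{On Restoring Ground and Uniform Interpolation in Theory Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Arithmetic with monotone functions has neither ground nor uniform
interpolation. We determine how much of each can be restored by adding
function symbols while ground satisfiability stays decidable. For
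monotone functions of any arity over any decidable linearly ordered
base theory, we construct a conservative extension with a hierarchical
decision procedure and general ground interpolation. In it, a ground
formula has for every $k$ one interpolant which serves all its
consequences with at most $k$ extension terms. The bound $k$ cannot be
dropped in any decidable conservative extension, already for linear
arithmetic with one unary monotone function. We also give a local
extension of Presburger arithmetic for which even ground interpolation
cannot be restored.
\end{abstract}

\section{Introduction}

This paper asks how much interpolation can be gained in a local theory
extension by enlarging the signature, if ground satisfiability has to
remain decidable.

Verification algorithms negate interpolants, combine them with other
formulae and return them to the solver
\cite{McMillan03,Ruemmer26}. They therefore need ground interpolants
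in a decidable theory. When a theory has none, the usual remedy is to
add symbols: the function ${\sf diff}$ for arrays \cite{BGR12},
division by numerals for integer arithmetic with uninterpreted
functions \cite{BKRW11,BGR14}, and auxiliary functions for lists with
reachability \cite{TotlaWies16}. The difficulty lies in keeping
decidability, since a new predicate for every first-order formula
always provides interpolants. The analogous question for fragments of
first-order logic is studied in \cite{tenCateComer}.

Monotone functions are a basic example of a local theory extension
\cite{SS05}, and no such remedy seems to be known for them over
arithmetic. Sofronie-Stokkermans \cite{SS08} computes ground
interpolants when the base theory is convex and its inequalities can be
separated by shared terms, as in posets and semilattices. The methods
of \cite{TotlaWies16,SS18} require amalgamation of partial models.
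Over a linear order, however, two monotone functions already destroy
amalgamation \cite{Lipparini21}, and with it ground interpolation
(cf.\ Example~\ref{ex:fail}). The array property fragment, which can
express monotonicity, is not closed under interpolation either
\cite{HS19}.

A uniform interpolant, or cover, of a formula serves all its
consequences at once \cite{GM08,CGGMR21,CGGMR22}. In \cite{SS25},
Sofronie-Stokkermans defines {\em general} uniform interpolants, in
which function symbols are eliminated as well, and computes them for
several classes of extensions of convex theories. She shows that one
monotone function can prevent their existence, and closes with the
question of finite representations for the infinite sets of
consequences which then arise.

Our main results are the following.
\begin{itemize}
\item Every extension of a decidable linearly ordered theory with
  monotone and uninterpreted functions has a conservative extension
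  $\T^*$ with decidable ground satisfiability and general ground
  interpolation (Theorem~\ref{thm:main}). The base theory need not be
  convex, universal or equality interpolating. Over the reals, the
  result extends to boundedness axioms, semi-Galois connections and
  Lipschitz functions (Corollary~\ref{cor:further}).
\item In $\T^*$ one can compute {\em $k$-uniform interpolants}. These
  are general uniform interpolants for all consequences with at most
  $k$ extension terms, whatever constants and base symbols they contain.
\item The bound $k$ is necessary. For linear or real arithmetic with
  one unary monotone function, there is a formula whose uniform
  interpolant cannot be expressed in any conservative extension with
  decidable ground satisfiability. The existence of uniform
  interpolants is undecidable (Theorem~\ref{thm:nouniform}).
\item Locality alone is not enough. There is a local extension of
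  Presburger arithmetic with one unary function such that every
  conservative extension with ground interpolation has undecidable
  ground satisfiability (Theorem~\ref{thm:nocraig}).
\end{itemize}
The positive results rest on a combinatorial fact
(Theorem~\ref{thm:sep}): if two ground formulae contradict each other,
then a small table of values of the shared functions refutes one of
them. Its size depends only on the arities and the numbers of extension
terms. For Boolean oracles without monotonicity, this is the well-known
argument of Blum and Impagliazzo \cite{BI87}. On an infinite chain that
argument becomes a binary search which need not terminate. We use
instead linear programming duality followed by rounding, a scheme which
goes back to \cite{AK92} and was applied to families of linear orders
in \cite{ABKKW06}.

\smallskip
\noindent {\em Outline:} Section~\ref{prelim} fixes the terminology.
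Section~\ref{monotone} describes which symbols can be added to a theory
of monotone functions without losing decidability.
Section~\ref{separation} contains the combinatorial theorem, and
Section~\ref{interpolation} the construction of $\T^*$.
Section~\ref{limits} proves the two impossibility results, and
Section~\ref{conclusions} lists open questions.

\section{Preliminaries}
\label{prelim}

\subsection{Logical Theories}

Ground formulae may contain free constants from a countable set $C$.
A theory $\T'$ is an {\em extension} of $\T$ if its signature contains
that of $\T$ and $\T' \models \T$. We call the extension {\em
conservative} if every $\T$-satisfiable ground formula is
$\T'$-satisfiable. Thus conservativity always refers to ground
formulae. A theory is {\em ground decidable} if satisfiability of
ground formulae is decidable in it.

$\T$ has {\em ground interpolation} if, whenever
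$A \wedge B \models_\T \perp$ for ground $A,B$, there is a ground $I$
with $A \models_\T I$ and $I \wedge B \models_\T \perp$ whose free
constants occur in both $A$ and $B$. It has {\em general ground
interpolation} if this remains true when $A$ and $B$ may contain further
uninterpreted symbols, of which $I$ may use only the shared ones.

Let $C_s$ be a set of constants of $A$. A {\em uniform interpolant} of
$A$ w.r.t.\ $C_s$ is a ground consequence $I$ of $A$, with free
constants in $C_s$, which entails every ground consequence of $A$ that
shares with $A$ only constants in $C_s$.

We write $\ov s \cap \ov t \neq \emptyset$ for
$\bigvee_{i,j} s_i \approx t_j$. A theory with ground interpolation is
{\em equality interpolating} if the following holds for all ground
formulae $A(\ov c,\ov a,\ov a')$ and $B(\ov c,\ov b,\ov b')$, where the
five tuples of constants are disjoint. If
$A \wedge B \models_\T \ov a \cap \ov b \neq \emptyset$, then there are
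terms $\ov t(\ov c)$ with
$A \wedge B \models_\T \ov a\,\ov b \cap \ov t(\ov c) \neq \emptyset$.

\begin{thm}[\cite{BGR14}]
A theory has general ground interpolation if and only if it is equality
interpolating.
\label{thm:bgr}
\end{thm}

\subsection{Local Theory Extensions}

Let $\T_0$ be a base theory with signature $\Pi_0$, and let $\K$ be a
set of universally closed clauses containing new function symbols. A
term starting with a new symbol is an {\em extension term}. The
extension $\T_0 \cup \K$ is {\em local} if, for ground $G$,
satisfiability of $\T_0 \cup \K \cup G$ is equivalent to that of
$\T_0 \cup \K[G] \cup G$. Here $\K[G]$ consists of the instances of $\K$
whose extension terms are ground terms occurring in $G$ or $\K$.

A clause is {\em flat and linear} if the arguments of its extension
terms are variables, and no variable is repeated within one extension
term or across different ones. A partial interpretation of the new
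symbols {\em weakly satisfies} $\K$ if a clause holds under every
valuation for which all its terms are defined. For flat and linear
clauses, the extension is local if every finite partial interpretation
over a model of $\T_0$ which weakly satisfies $\K$ extends to a total
one satisfying $\K$ \cite{SS05,SS08}.

\section{Extensions with monotone functions}
\label{monotone}

In Sections~\ref{monotone}--\ref{interpolation} we assume:
\begin{description}
\item[(B)] $\T_0$ is ground decidable and has effective quantifier
  elimination. Its computable signature $\Pi_0$ contains a linear order
  $\leq$ and ground terms $0 < 1$.
\end{description}
Examples are linear real arithmetic $LI({\mathbb R})$, real closed
fields, and Presburger arithmetic with divisibility predicates. Any
decidable theory with a definable linear order and two distinct named
elements takes this form after adding predicates for its formulae.

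Let $\Sigma$ be a computable set of function symbols. A symbol $f$ of
{\em type} $(m,n)$ has $m$ free and $n$ monotone arguments, and
satisfies
\[ ({\sf Mon}_f) \qquad
\ov e \approx \ov e' \wedge \ov x \leq \ov x' \rightarrow
f(\ov e;\ov x) \leq f(\ov e';\ov x'), \]
where tuples are compared componentwise. Uninterpreted functions are the
case $n=0$. We put $\T := \T_0 \cup \{ {\sf Mon}_f \mid f \in \Sigma \}$.
The proofs treat each argument position separately. Each position could
therefore have its own definable linear order, which covers antitone
arguments.

\begin{ex}
{\em Let $\T_0 = LI({\mathbb R})$, let $f,g$ be unary and monotone, and let
\[ A = f(a) > 0 \wedge g(a) \leq 0, \qquad
   B = f(b) \leq 0 \wedge g(b) > 0. \]
Both $a \leq b$ and $b \leq a$ contradict $A \wedge B$, so
$A \wedge B \models_\T \perp$. If $f$ and $g$ are the characteristic
functions of $[\sqrt 2,\infty)$ and $(\sqrt 2,\infty)$, then $A$ holds
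with $a = \sqrt 2$. If they are exchanged, $B$ holds with
$b = \sqrt 2$. Every ground term without free constants has the same
rational value in both structures. Hence there is no ground interpolant.}
\label{ex:fail}
\end{ex}

\subsection{Step structures}

Let $M$ be a model of $\T_0$. Let $M^\sharp$ be the chain obtained by
inserting a new element $a^+$ immediately after each $a \in M$ and
adding endpoints $-\infty$ and $+\infty$. For $X \subseteq M$ let
$X^\sharp = \{ -\infty,+\infty \} \cup \{ a,a^+ \mid a \in X \}$.

An element of $M^\sharp$ is named by an element $a \in M$ and one of
four tags, which yield $a$, $a^+$, $-\infty$ and $+\infty$. For $f$ of
type $(m,n)$ we add a symbol for each choice of tags on the monotone
arguments, and write for instance $f(e; x^+, +\infty)$. We regard all
these as versions of the one symbol $f$. Let $\T^\sharp$ be $\T_0$
together with the clauses stating that the versions of $f$ form a
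function $M^m \times (M^\sharp)^n \rightarrow M$ which is monotone in
its last $n$ arguments. Clearly $\T^\sharp \models \T$.

\begin{defi}
A {\em point} over $M$ is a tuple $(f,\ov e,\ov\xi,v)$, where $f$ has
type $(m,n)$, $\ov e \in M^m$, $\ov\xi \in (M^\sharp)^n$ and $v \in M$.
It is {\em true} in a model of $\T^\sharp$ over $M$ if
$f(\ov e;\ov\xi) = v$. Two points {\em clash} if they have the form
$(f,\ov e,\ov\xi,v)$ and $(f,\ov e,\ov\xi',v')$, in some order, with
$\ov\xi \leq \ov\xi'$ and $v > v'$. Two sets of points clash if a point
of one clashes with a point of the other.

A model of $\T^\sharp$ is a {\em step structure} if $M^\sharp$ has a
partition into finitely many closed intervals such that every function
$f(\ov e;\cdot)$ is constant on each product of these intervals.
\end{defi}
True points never clash. Being a step structure puts no condition on
symbols with $n = 0$.

\begin{lem}
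Let $P$ be a finite set of points over $M$, no two of which clash. Then
there is a step structure over $M$ in which all points of $P$ are true.
\label{lem:step}
\end{lem}
{\em Proof:}
For any $\alpha < \beta$ in $M^\sharp$, the interval $[\alpha,\beta]$
contains two adjacent elements. Indeed, if $\alpha$ and $\beta$ are not
adjacent, then some $a$ or $a^+$ lies strictly between them, and then
both $a$ and $a^+$ lie in $[\alpha,\beta]$. By cutting between adjacent
elements, we partition $M^\sharp$ into finitely many closed intervals so
that distinct monotone arguments occurring in $P$ lie in distinct
intervals.

Let $\hat\xi$ be the tuple of right endpoints of the intervals containing
the components of $\ov\xi$. Let $v_0 \in M$ be a lower bound for the
values in $P$. Define
\[ f(\ov e;\ov\xi) := \max \big( \{ v_0 \} \cup
 \{ v' \mid (f,\ov e,\ov\xi',v') \in P,\ \ov\xi' \leq \hat\xi \} \big). \]
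This is a step structure. For $(f,\ov e,\ov\xi,v)$ and
$(f,\ov e,\ov\xi',v')$ in $P$, the inequality $\ov\xi' \leq \hat\xi$
implies $\ov\xi' \leq \ov\xi$, and hence $v' \leq v$. So
$f(\ov e;\ov\xi) = v$. \QED

\subsection{Hierarchical reasoning with Skolem functions}

\begin{defi}
A {\em block} is a tuple $\ov g$ of new symbols of one type $(m,0)$,
together with an axiom
$\forall \ov x\, \rho(\ov x,\ov g(\ov x))$. Here $\rho(\ov x,\ov z)$ is
quantifier-free and contains every $z_i$. A {\em system} $\B$ is a
computable set of blocks with ranks in ${\mathbb N}$, such that each
$\rho$ contains only symbols of $\T^\sharp$ and of blocks of smaller
rank. It is {\em admissible} if each sentence
$\forall \ov x \exists \ov z\, \rho$ holds in all step structures, under
every interpretation of the block symbols. We write $\T_\B$ for
$\T^\sharp$ together with the axioms of $\B$.
\end{defi}

For a ground formula $G$, let $G^*$ be obtained by repeatedly adding the
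conjunct $\rho(\ov t,\ov g(\ov t))$ whenever some $g_i(\ov t)$ occurs.
This terminates if ranks are processed in decreasing order. Apart from
the terms $g_j(\ov t)$, an instance only creates extension terms whose
head symbol belongs to $\Sigma$ or has smaller rank.

Now replace each extension term of $G^*$ by a new constant, its {\em
name}. Each extension term, with its arguments and its name, describes a
point. We call these the {\em points of $G$}. Let $G_0$ be the ground
$\Pi_0$-formula consisting of the purified $G^*$ and the statement that
no two points of $G$ clash. In any model of $\T_\B \cup G$, giving the
names their actual values satisfies $G_0$ and makes the points of $G$
true.

\begin{lem}
Let $\B$ be admissible and let $G,H$ be ground. Suppose that $G_0$ and
$H_0$ hold in a model $M$ of $\T_0$ under valuations which agree on the
constants common to $G$ and $H$, and that the points of $G$ do not clash
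with those of $H$. Then $\T_\B \cup G \cup H$ has a model over $M$ with
the given values for the constants.

In particular, $G$ is $\T_\B$-satisfiable iff $G_0$ is
$\T_0$-satisfiable. So $\T_\B$ is a ground decidable conservative
extension of $\T$.
\label{lem:glue}
\end{lem}
{\em Proof:}
By Lemma~\ref{lem:step} there is a step structure over $M$ in which all
points of $G$ and $H$ are true. By induction on terms, every extension
term of $G^*$ or $H^*$ takes the value of its name. So $G^* \wedge H^*$
holds.

We redefine the blocks in order of increasing rank. We keep
$\ov g(\ov a)$ if $\ov a$ is the value of a tuple $\ov t$ such that
$\ov g(\ov t)$ occurs in $G^* \wedge H^*$. For every other $\ov a$, we
let $\ov g(\ov a)$ be a solution of $\rho(\ov a,\ov z)$, which exists by
admissibility. The structure remains a step structure, and no term of
$G^* \wedge H^*$ changes its value. Hence the axiom of $\ov g$ holds on
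the tuples which were kept, too. Later changes concern higher ranks and
do not affect it.

The equivalence follows by taking $H = \top$. Finally, if $G$ is in the
signature of $\T$, then $G^* = G$, and any model of $\T \cup G$
satisfies $G_0$. \QED

\begin{ex}
{\em In Example~\ref{ex:fail}, add a block consisting of one constant
$p$, with the axiom
$f(-\infty) \leq 0 < f(+\infty) \rightarrow f(p) \leq 0 < f(p^+)$.
It is admissible, because over a dense order without endpoints the only
adjacent pairs of $M^\sharp$ are the pairs $a,a^+$. The formula
\[ f(+\infty) > 0 \wedge \big( f(-\infty) > 0 \vee g(p^+) \leq 0 \big) \]
is now an interpolant of $A$ and $B$.}
\end{ex}
We next show that finitely many elements such as $p$ always suffice,
even for functions of several arguments, where no single threshold
exists.

\section{A separation theorem}
\label{separation}

Fix a step structure over $M$, and a finite set $S$ of symbols of arity
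at most $r$, where $r \geq 1$. In this section all points have their
symbol in $S$, and all distributions are probability distributions with
finite support. For $X \subseteq M$, the {\em table} $\Tab(X)$ is the
set of true points with free arguments in $X$ and monotone arguments in
$X^\sharp$.

\begin{lem}
Let $\mu$ be a distribution on points, $\varepsilon > 0$ and
$\delta = \varepsilon/(2r+2)$. There is $X \subseteq M$ with
$|X| \leq 2(r+1)^2/\varepsilon$ and the following property. If $p$ is a
point, and the points clashing with $p$ have mass at least
$\varepsilon$, then there is $q \in \Tab(X)$ such that
\begin{itemize}
\item[(1)] $q$ clashes with $p$, or the points clashing with $q$ have
  mass at least $\delta$;
\item[(2)] $q$ has the free arguments of $p$, and each monotone argument
  of $q$ is $\pm\infty$ or a monotone argument of a point in the support
  of $\mu$.
\end{itemize}
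\label{lem:round}
\end{lem}
{\em Proof:}
For each $f \in S$ and each argument position $i$ of $f$, scan the
$i$-th arguments of the $f$-points in the support in increasing order.
Select the current argument whenever the mass accumulated since the last
selection, including its own, reaches $\delta$. Let $X_{f,i}$ be the set
of selected arguments. Then:
\begin{itemize}
\item[$(*)$] if an interval of $M^\sharp$ is disjoint from $X_{f,i}$, the
  $f$-points whose $i$-th argument lies in it have mass less than
  $\delta$.
\end{itemize}
Each selection accounts for mass at least $\delta$, so the sets
$X_{f,i}$ have at most $r/\delta$ elements in total. Let $X$ consist of
all $a \in M$ such that $a$ or $a^+$ was selected. Then
$|X| \leq r/\delta \leq 2(r+1)^2/\varepsilon$.

Let $p = (f,\ov e,\ov\xi,v)$. A point $(f,\ov e,\ov\xi',v')$ clashes with
$p$ if $\ov\xi \leq \ov\xi'$ and $v' < v$, or if $\ov\xi' \leq \ov\xi$ and
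$v' > v$. One of these two kinds has mass at least
$\varepsilon/2 = (r+1)\delta$. By symmetry assume it is the first, and
call this set of points $R$. Applying $(*)$ to singletons shows that all
components of $\ov e$ lie in $X$.

For each monotone position $i$, let $\eta_i$ be the least element of
$X_{f,i} \cup \{+\infty\}$ with $\xi_i \leq \eta_i$. The interval
$[\xi_i,\eta_i)$ is disjoint from $X_{f,i}$. By $(*)$, the set $R'$ of
points of $R$ with $\ov\eta \leq \ov\xi'$ has mass at least
$(r+1)\delta - r\delta = \delta$. Let $q = (f,\ov e,\ov\eta,u)$ be the
true point with these arguments. It lies in $\Tab(X)$ and satisfies (2).
If $u < v$, then $q$ clashes with $p$. If $u \geq v$, then $q$ clashes
with every point of $R'$. \QED

\begin{thm}
Let $k,\ell \geq 1$ and $N = 8(r+1)^3k^2\ell$. Let $\C$ be a family of
sets of at most $\ell$ points, and $\D$ a family of sets of at most $k$
points. Assume that every member of $\C$ clashes with every member of
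$\D$. Then there is $X \subseteq M$ with $|X| \leq N$ such that $\Tab(X)$
clashes with all members of $\C$ or with all members of $\D$.
\label{thm:sep}
\end{thm}
{\em Proof:}
We may assume that both families are nonempty, and then so are their
members. Fix a partition of $M^\sharp$ as in the definition of a step
structure. A {\em corner} is a true point whose monotone arguments are
endpoints of intervals of the partition. Moving all monotone arguments of
a true point $q$ to the left endpoints of their intervals, or all to the
right endpoints, gives two corners with the same value as $q$. Every
point which clashes with $q$ clashes with one of these two. Let
$\delta_0 = 1/((2r+2)k\ell)$.

\smallskip
\noindent {\em Case 1: There is a distribution $\nu$ on $\D$ such that
every corner clashes with a $\nu$-random member with probability less
than $\delta_0/2$.}

Then every true point does so with probability less than $\delta_0$. Let
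$\mu$ be the distribution obtained by drawing $Q$ from $\nu$ and then a
point of $Q$ uniformly. For every true point, the points clashing with
it have $\mu$-mass less than $\delta_0$. Apply Lemma~\ref{lem:round} with
$\varepsilon = 1/(k\ell)$. Then $\delta = \delta_0$ and $|X| \leq N$.

Let $P \in \C$. Since $P$ clashes with every $Q \in \D$, the points
clashing with $P$ have mass at least $1/k$. So for some $p \in P$, the
points clashing with $p$ have mass at least $\varepsilon$. The second
alternative in Lemma~\ref{lem:round}(1) is excluded, so $\Tab(X)$
clashes with $P$.

\smallskip
\noindent {\em Case 2: There is no such distribution.}

Let $\D_0 \subseteq \D$ be finite and nonempty. Consider the game in
which one player chooses a corner, the other chooses $Q \in \D_0$, and
the first wins if they clash. The corners give only finitely many
distinct rows of the payoff matrix. By the minimax theorem, there is a
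distribution $\mu$ on corners such that, for each $Q \in \D_0$, the
corners clashing with $Q$ have mass at least $\delta_0/2$. Hence each
$Q \in \D_0$ contains a point $p$ for which the clashing corners have
mass at least $\varepsilon := \delta_0/(2k)$.

Lemma~\ref{lem:round} gives a set $X$ with
$|X| \leq 2(r+1)^2/\varepsilon = N$. A true point clashes with no corner,
so the point $q$ provided for $p$ clashes with $p$.

It remains to pass from $\D_0$ to $\D$. Let $Z_Q \subseteq M$ be the
finite set consisting of the free arguments of the points of $Q$ and of
all $a$ such that $a$ or $a^+$ is an endpoint of the partition. By
Lemma~\ref{lem:round}(2), we have $q \in \Tab(X \cap Z_Q)$. The sets
\[ {\cal X}_Q = \{ X \subseteq M \mid |X| \leq N \text{ and }
   \Tab(X \cap Z_Q) \text{ clashes with } Q \} \qquad (Q \in \D) \]
are closed in the compact space $\{0,1\}^M$. We have shown that any
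finitely many of them intersect. So they have a common member $X$, and
$\Tab(X)$ clashes with all members of $\D$. \QED

\medskip
\noindent The families $\C$ and $\D$ are arbitrary, and their members may
even contain two clashing points. This is why the base theory needs no
property beyond {\bf (B)}.

\section{Interpolation in extensions with monotone functions}
\label{interpolation}

The {\em support} of a version of $f \in \Sigma$ is $\{f\}$. The support
of a block symbol is the union of the supports of the extension symbols
in its formula $\rho$. For a formula $G$, let $\supp(G)$ be the union of
the supports of its extension symbols. Note that
$\supp(G^*) = \supp(G)$. A new symbol counts as shared only if its
support is shared.

\begin{defi}
Let $A$ be a ground formula of $\T_\B$, let $\Sigma_s \subseteq \Sigma$,
and let $C_s$ be a set of constants of $A$. A {\em $k$-uniform
interpolant} of $A$ w.r.t.\ $\Sigma_s \cup C_s$ is a ground formula $I$,
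with $\supp(I) \subseteq \Sigma_s$ and free constants in $C_s$, such that
\begin{itemize}
\item[(1)] $A \models_{\T_\B} I$, and
\item[(2)] $I \models_{\T_\B} \theta$ for every ground consequence
  $\theta$ of $A$ such that $\supp(A) \cap \supp(\theta) \subseteq
  \Sigma_s$, the constants common to $A$ and $\theta$ are in $C_s$, and
  $\theta^*$ has at most $k$ extension terms.
\end{itemize}
\end{defi}
For formulae in the signature of $\T$ we have $\theta^* = \theta$. So
(1) and (2) are the conditions on a general uniform interpolant in
\cite{SS25}, with a bound on the number of extension terms of $\theta$.

\begin{thm}
Let $\T_0$ satisfy {\bf (B)}. Every admissible system, in particular the
empty one, is contained in an admissible system $\B$ such that
$\T^* := \T_\B$ has the following properties.
\begin{itemize}
\item[(1)] $\T^*$ is a conservative extension of $\T$. Ground
  satisfiability in $\T^*$ reduces to ground satisfiability in $\T_0$ by
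  finite instantiation, and is decidable.
\item[(2)] For every ground formula $A$ of $\T^*$ and all $\Sigma_s$,
  $C_s$ and $k$, a $k$-uniform interpolant of $A$ w.r.t.\
  $\Sigma_s \cup C_s$ can be computed.
\item[(3)] $\T^*$ is equality interpolating and has general ground
  interpolation.
\end{itemize}
\label{thm:main}
\end{thm}
We construct $\B$ first, and then prove (2) and (3) in two steps.

Let $S$ be a finite set of extension symbols, and let $r \geq 1$ bound
their arities. A {\em definable family} over $S$ is given by a
$\Pi_0$-formula $\gamma(\ov y,\ov x)$ and a list $P(\ov y,\ov x)$ of at
most $\ell$ points, where $\ell \geq 1$. These points have fixed symbols
in $S$ and fixed tags, and their arguments and values are $\Pi_0$-terms
in $\ov y,\ov x$. For a finite list $Q$ of points, put
\[ \Fit(\ov y,Q) \; := \; \exists \ov x\, \big( \gamma(\ov y,\ov x)
   \wedge P(\ov y,\ov x) \text{ does not clash with } Q \big). \]
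Given $k \geq 1$, let $N$ be as in Theorem~\ref{thm:sep} and let
$\ov z = (z_1,\dots,z_N)$. We write $\Tab(\ov z)$ for the list of points
over $S$ whose arguments are taken from $\ov z$, with all possible tags,
and whose values are the corresponding extension terms. Let
$\rho(\ov y,\ov z)$ be the formula
\begin{equation}
\Fit(\ov y,\Tab(\ov z)) \rightarrow
\forall Q\, \big( Q \text{ does not clash with } \Tab(\ov z)
\rightarrow \Fit(\ov y,Q) \big),
\label{eq:probe}
\end{equation}
where $Q$ ranges over sets of at most $k$ points over $S$. There are
finitely many choices of symbols and tags for $Q$. So (\ref{eq:probe}) is
a $\Pi_0$-formula in $\ov y$, $\ov z$ and the terms of the table, and we
can make it quantifier-free.

The {\em probe} for these data is a block $\ov p = (p_1,\dots,p_N)$ with
the axiom $\forall \ov y\, \rho(\ov y,\ov p(\ov y))$. Its rank exceeds
the ranks in $S$. The axiom says that if the family is compatible with
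the table at $\ov p(\ov y)$, then it is compatible with any $k$ points
that are compatible with this table.

Probes are admissible. To see this, fix a step structure and a value of
$\ov y$. Let $\C$ consist of the sets $P(\ov y,\ov x)$ for which
$\gamma(\ov y,\ov x)$ holds. Let $\D$ consist of the sets $Q$ of at most
$k$ points for which $\Fit(\ov y,Q)$ fails. Every member of $\C$ clashes
with every member of $\D$. Formula (\ref{eq:probe}) states precisely that
$\Tab(\ov z)$ clashes with all members of $\C$ or with all members of
$\D$. By Theorem~\ref{thm:sep}, such a tuple $\ov z$ exists.

Starting from the given system, we add a probe for every $k$ and every
definable family over symbols already present, and repeat this $\omega$
times. Each probe is named by its data, so the resulting system $\B$ is
computable. It is admissible, and Theorem~\ref{thm:main}(1) follows from
Lemma~\ref{lem:glue}.

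\subsection{(I) Computing $k$-uniform interpolants}

{\em Proof of Theorem~\ref{thm:main}(2):}
Let $\ov c$ list $C_s$. Let $S$ be the set of extension symbols of $A^*$
whose support is contained in $\Sigma_s$. Write $A_0$ as
$\gamma(\ov c,\ov x)$, where $\ov x$ replaces the other constants and all
names. Let $P(\ov c,\ov x)$ be the list of those points of $A$ whose
symbol is in $S$. Let $\ov p$ be the probe for this definable family and
$k$, and let $I$ be the ground formula obtained by quantifier elimination
from
\[ \Fit\big(\ov c,\Tab(\ov p(\ov c))\big). \]
Then $\supp(I) \subseteq \Sigma_s$, and the free constants of $I$ are in
$C_s$.

In a model of $\T^* \cup A$, the actual values of $\ov x$ satisfy
$\gamma$ and make all points of $P$ true. True points do not clash with
the table. Hence $A \models_{\T^*} I$.

Now let $\theta$ be as in the definition, and suppose that
$I \wedge \neg\theta$ holds in a model of $\T^*$ over $M$. Let $Q$ be the
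set of points of $\neg\theta$ in this model whose symbol is in $S$. It
has at most $k$ elements. They are true, so $Q$ does not clash with
$\Tab(\ov p(\ov c))$. By $I$ and (\ref{eq:probe}), $\Fit(\ov c,Q)$ holds.
Thus $A_0$ holds in $M$ under a valuation which keeps the values of
$\ov c$ and for which $P$ does not clash with $Q$.

A symbol common to $A^*$ and $\theta^*$ has its support in
$\supp(A) \cap \supp(\theta) \subseteq \Sigma_s$, so it belongs to $S$.
Therefore no point of $A$ clashes with a point of $\neg\theta$. By
Lemma~\ref{lem:glue}, $A \wedge \neg\theta$ is $\T^*$-satisfiable. This
contradicts $A \models_{\T^*} \theta$. \QED

\begin{rem}
{\em The formula $I$ is obtained by instantiation, purification and
quantifier elimination, as in the symbol elimination algorithm of
\cite{SS18,SS25}. What is new is the set of terms used for
instantiation. Besides the $N$ probe terms, $I$ contains at most
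$|S|(4N)^r$ extension terms. For bounded arity and $A$ in the signature
of $\T$, this number is polynomial in $k$ and the size of $A$. The length
of $I$ also depends on the cost of quantifier elimination in $\T_0$.}
\end{rem}

\subsection{(II) General ground interpolation}

{\em Proof of Theorem~\ref{thm:main}(3):}
Suppose $A \wedge B \models_{\T^*} \perp$. Let
$\Sigma_s = \supp(A) \cap \supp(B)$, let $C_s$ be the set of common
constants, and let $k \geq 1$ bound the number of extension terms of
$B^*$. A $k$-uniform interpolant of $A$ entails $\neg B$. So $\T^*$ has
ground interpolation.

Now suppose that $A(\ov c,\ov a,\ov a') \wedge B(\ov c,\ov b,\ov b')
\models_{\T^*} \ov a \cap \ov b \neq \emptyset$. Let $h$ be any symbol of
type $(1,0)$, for instance a probe symbol with one argument. The {\em
marks} of an element $e$ are the two points with symbol $h$, argument $e$
and values $0$ and $1$. The marks of $e$ clash with the marks of $e'$ iff
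$e = e'$.

Let $S$ consist of $h$ and all extension symbols of $A^*$ and $B^*$.
Consider the definable family with parameters $\ov c$ given by the
formula $A_0$, whose list $P$ consists of the points of $A$ and the marks
of the components of $\ov a$. Let $k \geq 1$ bound the number of points
of $B$ plus $2|\ov b|$, and let $\ov p$ be the corresponding probe.

Take any model of $\T^* \cup A \cup B$. Let $Q$ consist of the points of
$B$ and the marks of the components of $\ov b$ in this model. Then
$\Fit(\ov c,Q)$ fails. Otherwise, Lemma~\ref{lem:glue} would give a model
of $\T^* \cup A \cup B$ in which $\ov a$ and $\ov b$ have no common
element.

By (\ref{eq:probe}), the table $\Tab(\ov p(\ov c))$ therefore clashes
with $Q$ or with all members of the family. In the second case it clashes
with the set $P$ given by the actual values in our model. The points of
$A$ and $B$ are true, so in both cases the table clashes with a mark.
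Hence some component of $\ov a$ or $\ov b$ equals some $p_i(\ov c)$, that
is,
\[ A \wedge B \models_{\T^*}
   \ov a\,\ov b \cap \ov p(\ov c) \neq \emptyset. \]
So $\T^*$ is equality interpolating, and Theorem~\ref{thm:bgr} applies.
\QED

\subsection{Further theory extensions}

Since Theorem~\ref{thm:main} may start from any admissible system, it
also applies to functions that can be expressed through monotone ones.
Items (a)--(d) below are the boundedness, comparison and semi-Galois
axioms of \cite{SS08}.

\begin{cor}
Let $\T_0$ be $LI({\mathbb R})$ or the theory of real closed fields. Let
$\T_1$ extend $\T_0$ with monotone and uninterpreted functions and
finitely many groups of axioms of the following kinds, on disjoint sets
of symbols:
\begin{itemize}
\item[(a)] $\phi(\ov x) \rightarrow f(\ov x) \leq t(\ov x)$, for a
  quantifier-free base formula $\phi$ and a base term $t$;
\item[(b)] $f$ is monotone and $f(\ov x) \leq t(\ov x)$, for a monotone
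  base term $t$;
\item[(c)] $f$ is monotone and
  $\ov x \leq \ov y \rightarrow f(\ov x) \leq g(\ov y)$;
\item[(d)] $f,g_1,\dots,g_n$ are monotone and
  $\bigwedge_i x_i \leq g_i(x) \rightarrow f(\ov x) \leq x$;
\item[(e)] $|f(\ov x) - f(\ov y)| \leq \|\ov x - \ov y\|$, where
  $\|\cdot\| = \max_j L_j$ for a finite nonempty set of rational linear
  forms $L_j$ closed under negation.
\end{itemize}
Then $\T_1$ has a ground decidable conservative extension with general
ground interpolation.
\label{cor:further}
\end{cor}
{\em Proof:}
We turn the constrained symbols into admissible blocks, using auxiliary
symbols in $\Sigma$, so that the block axioms imply the given axioms. We
then check that, in any model of $\T_1 \cup G$, the auxiliary terms can be
given values satisfying $G_0$. Lemma~\ref{lem:glue} and
Theorem~\ref{thm:main} complete the proof. The operations $\min$ and
$\max$ abbreviate case distinctions.

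In a step structure over these base theories, the intervals of the
partition meet $M$ in intervals which are open on the left, and closed on
the right unless unbounded. The element $a^+$ lies in the same interval
as all elements slightly larger than $a$.

\smallskip
\noindent (a)--(c) In (a), the given axiom is itself an admissible block
axiom for $f$. In (b), use $f(\ov x) \approx \min(h(\ov x),t(\ov x))$ with
$h$ monotone; a given model is expanded by $h := f$. In (c), keep $f$ in
$\Sigma$ and use the block axiom $f(\ov x) \leq g(\ov x)$ for $g$.

\smallskip
\noindent (d) Take monotone $h,h_i,u_i$ and a constant $c$ in $\Sigma$,
and write $u_i'(z)$ for $\min(u_i(z),z+c)$. The axiom for $z = g_i(x)$ is
\[ z \leq h_i(x) \wedge u_i'(z) \leq x \wedge
   \big( z \approx h_i(x) \vee (u_i(z^+) > x \wedge z + c \geq x) \big). \]
It implies that $z$ is the largest element of
$\{ z' \leq h_i(x) \mid u_i'(z') \leq x \}$, so $g_i$ is monotone. In a
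step structure this largest element exists and satisfies the axiom. The
axiom for $f$ is
$f(\ov x) \approx \min(h(\ov x),\max_i u_i'(x_i))$. So $f$ is monotone.
If $x_i \leq g_i(x)$ for all $i$, then $u_i'(x_i) \leq x$ for all $i$,
and hence $f(\ov x) \leq x$.

Given a model of $\T_1 \cup G$, put $h := f$ and $h_i := g_i$. Let $b$
exceed the values of all $f$-terms of $G$. Choose $c$ with
$x_i + c \geq b$ for all arguments $x_i$ of these terms. Let
$u_i(z) = u_i(z^+)$ be the minimum of $b$ and of those arguments $x$ of
$g_i$-terms of $G$ for which $z \leq g_i(x)$. Then $u_i$ is monotone, and
the instances for $g_i$ hold. For the argument tuple $\ov x$ of an
$f$-term, let $x = \max_i u_i'(x_i) = \max_i u_i(x_i)$. Either $x = b$,
or $x_i \leq g_i(x)$ for all $i$. In both cases $f(\ov x) \leq x$, so the
instance for $f$ holds.

\smallskip
\noindent (e) Let $\sigma(\ov x,z)$ be the tuple of all
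$z - L_j(\ov x)$, and write $\sigma \prec \sigma'$ if $\sigma$ is
strictly smaller in every component. Then
$\sigma(\ov x,z) \prec \sigma(\ov x',z')$ iff
$z' - z > \|\ov x' - \ov x\|$. So (e) says that this never happens for two
elements of the graph of $f$. With $h$ monotone, take for $z = f(\ov x)$
the axiom
\[ h(\sigma(\ov x,z)) \leq -z \leq h(\sigma(\ov x,z)^+), \]
where $^+$ is applied to all components. Suppose
$\sigma(\ov x,z) \prec \sigma(\ov x',z')$ on the graph. Then $z' > z$,
while the axiom and monotonicity of $h$ give $-z \leq -z'$. So the axiom
implies (e). In a step structure, the largest $z$ with
$z + h(\sigma(\ov x,z)) \leq 0$ exists and satisfies the axiom.

Given a model of $\T_1 \cup G$, let $b$ bound the absolute values of the
$f$-terms of $G$. For each such term $f(\ov x)$ with value $z$, give $h$
the value $-b$ at $\sigma(\ov x,z)$ and the value $b$ at
$\sigma(\ov x,z)^+$. A clash would require
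$\sigma(\ov x,z) \prec \sigma(\ov x',z')$ for two of these terms, which
(e) excludes. \QED

\section{Limitations}
\label{limits}

Fix a deterministic two-counter machine with states $0,\dots,s-1$, among
them an accepting and a rejecting halting state. Configurations are
triples $(q,a,b)$ of natural numbers. By Minsky's simulation
\cite{Minsky67} and the existence of recursively inseparable sets, we can
choose the machine and a computable sequence $(\kappa_e)$ of
configurations with the following property. No decidable set contains all
$e$ for which the run from $\kappa_e$ accepts and none for which it
rejects.

\subsection{Uniform interpolation cannot be restored}

\begin{thm}
Let $\T_0$ be $LI({\mathbb R})$, Presburger arithmetic or the theory of
real closed fields, and let $\T = \T_0 \cup {\sf Mon}_f$ with $f$ unary.
\begin{itemize}
\item[(1)] There is a ground formula $E$, with constants $a$ and $w$,
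  which has no uniform interpolant w.r.t.\ $\{w\}$ in any ground
  decidable conservative extension of $\T$.
\item[(2)] It is undecidable whether a given ground formula has a uniform
  interpolant in $\T$ w.r.t.\ a given set of constants.
\end{itemize}
\label{thm:nouniform}
\end{thm}
{\em Proof:}
Let ${\sf Acc}$ and ${\sf Rej}$ test the state of a configuration. Let
${\sf Next}(\kappa,\kappa')$ be a quantifier-free linear formula which,
for a non-halting configuration $\kappa$, holds exactly when $\kappa'$ is
its successor. Define
\begin{align*}
\kappa(y) &:= \big( f(y{+}1) - f(y) - 1,\ f(y{+}2) - f(y{+}1) - 1,\
   f(y{+}3) - f(y{+}2) - 1 \big),\\
{\sf Pl}(x) &:= 0 \leq x \wedge f(x) \approx f(x{+}2) \wedge f(x) \leq w,\\
{\sf Ok}(y) &:= {\sf Acc}(\kappa(y)) \vee \big( \neg{\sf Rej}(\kappa(y))
   \wedge {\sf Pl}(y{+}3) \wedge
   {\sf Next}(\kappa(y),\kappa(f(y{+}3))) \big),\\
E(x) &:= {\sf Pl}(x) \wedge \neg{\sf Ok}(f(x)),\\
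{\sf Init}_e &:= {\sf Pl}(0) \wedge \kappa(f(0)) \approx \kappa_e.
\end{align*}
The idea is that the value of $f$ on a plateau is the address of a
configuration, and $E(x)$ reports an error at that address. We take
$E := E(a)$.

\smallskip
\noindent {\bf Claim 1:} If the run from $\kappa_e$ rejects after $m$
steps, then ${\sf Init}_e \models_\T \bigvee_{i \leq m} E(t_i)$, where
$t_0 = 0$ and $t_{i+1} = f(t_i) + 3$.

\noindent {\em Proof:} Assume ${\sf Init}_e$ and $\neg E(t_i)$ for all
$i < m$. By induction on $i \leq m$, ${\sf Pl}(t_i)$ holds and
$\kappa(f(t_i))$ is the $i$-th configuration of the run. The last one is
rejecting, so $E(t_m)$ holds.

\smallskip
\noindent {\bf Claim 2:} If the run from $\kappa_e$ accepts, there is a
ground formula $\theta_e$ without $a$ such that
$\theta_e \models_\T {\sf Init}_e \wedge \neg E(a)$. It has a model over
${\mathbb R}$, resp.\ ${\mathbb Z}$, in which $f(x) = x-1$ for $x < 0$ and
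$f(0) = 3$.

\noindent {\em Proof:} Let $(q_i,a_i,b_i)_{i \leq m}$ be the run. Put
$y_0 = 3$ and $y_{i+1} = y_i + 6 + q_i + a_i + b_i$. Let $\theta_e$ state
that $w \approx y_m$ and that $f$ has the following values on
$0,1,\dots,y_m+3$. First, $f(0) = f(1) = f(2) = y_0$. For $i \leq m$,
\[ f(y_i) = y_i + 3, \quad f(y_i{+}1) = y_i + 4 + q_i, \quad
   f(y_i{+}2) = y_i + 5 + q_i + a_i, \quad f(y_i{+}3) = y_{i+1}. \]
Finally, $f(j) = y_{i+1}$ for $i < m$ and $y_i + 3 \leq j < y_{i+1}$.

These values are nondecreasing, so they extend to a model as claimed.
The formula $\theta_e$ entails ${\sf Init}_e$,
$\kappa(y_i) \approx (q_i,a_i,b_i)$ and ${\sf Ok}(y_i)$ for $i \leq m$.
Moreover, whenever two consecutive integers in the list have the same
value, that value is one of $y_0,\dots,y_m$.

Suppose ${\sf Pl}(x)$ holds in any model of $\T \cup \theta_e$. Since
$f(x) \leq y_m < f(y_m)$, we have $0 \leq x < y_m$. So $[x,x+2]$ contains
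two consecutive integers of the list, and $f$ is constant on $[x,x+2]$ by
monotonicity. Hence $f(x) = y_i$ for some $i \leq m$, and
${\sf Ok}(f(x))$ holds.

\smallskip
\noindent (1) Let $J$ be a uniform interpolant of $E(a)$ w.r.t.\ $\{w\}$
in a conservative extension $\T'$. Suppose the run from $\kappa_e$
accepts. Then $E(a)$ entails $\neg\theta_e$, and so does $J$. As
$\theta_e$ is $\T'$-satisfiable, so is ${\sf Init}_e \wedge \neg J$.
Suppose the run rejects. Since $a$ does not occur in $J$, each $E(t_i)$
entails $J$. By Claim~1, ${\sf Init}_e \wedge \neg J$ is
$\T'$-unsatisfiable. Hence $\T'$ is not ground decidable.

\smallskip
\noindent (2) We add a variant of the counterexample in \cite{SS25} as a
disjunct. Let
\[ A_e := \neg{\sf Init}_e \vee E(a) \vee
   \big( u \leq a \wedge a \leq -1 \wedge a \leq f(a) \big), \qquad
   C_s = \{u,w\}. \]
If the run from $\kappa_e$ rejects, Claim~1 shows that every consequence
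of $A_e$ without $a$ is $\T$-valid. So $\top$ is a uniform interpolant.

Suppose the run accepts and $\psi$ is a uniform interpolant. Let $n$
exceed the number of $f$-terms in $\psi$. By Claim~2 and monotonicity,
$A_e$ entails $\theta_e \rightarrow u \leq f^n(-1)$. This formula is
false in the model of Claim~2 if we put $u = -n$, because
$f^n(-1) = -n-1$ there. So $\psi$ is false in that model.

One of the $n$ intervals $[j,j+1)$, for integers $-n \leq j \leq -1$,
contains no argument of an $f$-term of $\psi$. Redefine $f$ to have the
value $j$ on this interval. Then $f$ is still monotone and $\psi$ is
still false. But $A_e$ now holds with $a = j$, which contradicts
$A_e \models_\T \psi$. So $A_e$ has no uniform interpolant, and a
decision procedure would separate accepting from rejecting runs. \QED

\begin{rem}
{\em The proof of (1) does not use the syntactic form of $J$. It also
applies if $J$ contains quantifiers or fixpoint operators, or is an
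infinite conjunction. Whichever representation of the uniform interpolant
of $E$ is chosen, it is undecidable whether a ground formula entails it.
This limits what the finite representations asked for in \cite{SS25} can
achieve.}
\end{rem}

\subsection{Ground interpolation cannot always be restored}

\begin{thm}
Let $\T_0$ be Presburger arithmetic. There is a finite set $\K$ of flat
and linear clauses for one unary function $g$, each with two extension
terms, such that $\T_0 \subseteq \T_0 \cup \K$ is local and no ground
decidable conservative extension of $\T_0 \cup \K$ has ground
interpolation.
\label{thm:nocraig}
\end{thm}
{\em Proof:}
Encode a configuration $(q,a,b)$ by the integer
$s \cdot 2^a 3^b + q \geq 2$, and let $n_e$ be the code of $\kappa_e$.
There is a Presburger-definable function $F$ which maps the code of a
non-halting configuration to the code of its successor, accepting codes
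to $1$, rejecting codes to $0$, and $1$ to $1$.

We call the elements $x \geq 0$ {\em cells}. A cell is {\em live} if
$g(x) > 0$, and {\em blank} otherwise. A blank cell {\em points to} the
cell $-g(x)$. Let $\K$ be the clause form of the following axioms, where
$x,x'$ range over cells:
\begin{description}
\item[(K1)] If $x,x'$ are live and $x' \approx x+1$, then
  $g(x') \approx F(g(x))$.
\item[(K2)] If $x,x'$ are blank, then $g(x) \approx g(x')$.
\item[(K3)] If $x$ is blank and $x'$ is live, then $-g(x) \not\approx x'$.
\item[(K4)] If $x$ is blank and $g(x') \approx 1$, then $-g(x) < x'$.
\item[(K5)] If $g(x) \approx 1$, $x'$ is live and $x < x'$, then
  $g(x') \approx 1$.
\end{description}

\noindent {\bf Claim 1:} The extension is local.

\noindent {\em Proof:} Let a finite partial function $g$ over a model of
$\T_0$ weakly satisfy $\K$. Values at negative arguments are irrelevant.
We distinguish three cases.
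\begin{itemize}
\item Some cell is blank, with value $-h$. Give all undefined cells the
  value $-h$. No live cell is added, and (K2)--(K4) hold because they held
  for the given blank cell.
\item No cell is blank, and some undefined cell $h$ lies below all cells
  with value $1$. Again give all undefined cells the value $-h$. Then
  (K3) and (K4) hold by the choice of $h$, and (K2) is clear.
\item Neither case applies. Since the domain is finite, some cell has
  value $1$. Let $m$ be the least one. All cells up to $m$ are defined and
  live, and by (K5) all defined cells above $m$ have value $1$. Give the
  undefined cells the value $1$. Then (K1) and (K5) hold, and no cell is
  blank.
\end{itemize}
In each case we obtain a total model of $\K$.

\smallskip
\noindent Now consider the ground formulae
\begin{align*}
A(c,a) &:= c \leq 0 \vee
   \big( a \geq 0 \wedge g(a) \leq 0 \wedge c \leq -g(a) \big),\\
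B(c,b) &:= b \geq 0 \wedge \big( (g(b) \leq 0 \wedge -g(b) < c) \vee
   (g(b) \approx 1 \wedge b < c) \big).
\end{align*}
Their conjunction is unsatisfiable. Indeed, $B$ implies $c > 0$, so the
second disjunct of $A$ must hold. It contradicts the two alternatives of
$B$ by (K2) and (K4), respectively.

Let $\T'$ be a conservative extension in which $A$ and $B$ have a ground
interpolant $I(c)$. Put
\[ H_e := g(0) \approx n_e \wedge c \geq 0 \wedge g(c) > 0 \wedge
   I(c) \wedge \neg I(c+1). \]

\noindent {\bf Claim 2:} If the run from $\kappa_e$ accepts, then $H_e$
is $\T'$-satisfiable.

\noindent {\em Proof:} Let $m$ be least with $F^m(n_e) = 1$. The values
$g(i) = F^i(n_e)$ for $i \leq m$ weakly satisfy $\K$. By the proof of
Claim~1 and conservativity, they occur in a model of $\T'$. In this
model $A(0,0)$ and $B(m+1,m)$ hold, so $I(0)$ is true and $I(m+1)$ is
false. Hence $I(c) \wedge \neg I(c+1)$ holds for some
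$c \in \{0,\dots,m\}$, and this cell is live.

\smallskip
\noindent {\bf Claim 3:} If the run from $\kappa_e$ rejects, then $H_e$
is $\T'$-unsatisfiable.

\noindent {\em Proof:} Let $m$ be least with $F^m(n_e) = 0$, and consider
a model of $\T' \cup H_e$. By (K1), the cells $0,\dots,m$ are not all
live. So there is a blank cell $x$, and it points to some $h$. By (K3),
$h \neq c$. If $h < c$, then $B(c,x)$ holds, which contradicts $I(c)$. If
$h \geq c+1$, then $A(c+1,x)$ holds, which contradicts $\neg I(c+1)$.

\smallskip
\noindent The formula $I$ is fixed, so $H_e$ is computable from $e$. By
Claims~2 and~3, $\T'$ is not ground decidable. \QED

\section{Conclusions}
\label{conclusions}

For monotone functions over linearly ordered theories, a decidable
conservative extension can provide general ground interpolation, and even
interpolants which are uniform up to any prescribed number of extension
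terms. Over arithmetic, no decidable conservative extension provides
fully uniform interpolants. For local extensions in general, ground
interpolation itself may be out of reach.

The theory $\T^*$ has infinitely many new symbols, and it is conservative
for ground formulae only, since the probe axioms assert the existence of
elements such as thresholds. We do not know whether finitely many new
symbols suffice over linear arithmetic. We also leave open whether ground
interpolation can be restored for convex functions, for Lipschitz
conditions in the Euclidean norm, and for monotonicity w.r.t.\ arbitrary
definable partial orders. Finally, an implementation would benefit from
extracting the probes from a refutation of $A \wedge B$, so as to avoid
quantifier elimination.

\end{document}
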